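# No Quiet Life with Holes: in Programmable Matter, Constant Memory Elects a Leader, but not Silently

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine whether stationary particles with constant memory and a common compass can elect a leader in a self-stabilising way, on every connected shape of the triangular grid. Deterministic solutions were known only for shapes without holes, or for particles that move.

The answer depends on *silence*, the requirement that particles eventually stop changing state. Silent election needs $\Theta(\log n)$ bits per particle, even when the particles know their number $n$ and the shape is a single ring. Without silence, a deterministic algorithm with constant memory works on all shapes, under any fair scheduler.

The algorithm extends to particles that only agree on which way is counterclockwise, provided the outer boundary of the shape has no rotational symmetry.

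## 1 Introduction

Programmable matter is made of many identical devices, each too small to store an identifier or to count the others. Most tasks in such a material start by singling out one device as a *leader*. With so many components, memory faults are to be expected, and the material should recover its leader without outside help.

In the *amoebot* model [10], the devices are finite automata, called *particles*, that occupy a connected set of nodes of the triangular grid and communicate with their neighbours. When memories are correctly initialised, leader election is well understood. Shapes with holes can be handled with random bits [11], with movement [15], or with neither as far as symmetry permits [3].

**Self-stabilisation and silence.** An algorithm is *self-stabilising* [12] if it recovers from arbitrary memory contents. It is *silent* if its states eventually stop changing. In general networks, neither variant of deterministic election is possible with constant memory. Already on cycles, silent algorithms need $\Omega(\log n)$ bits per node [13], and the others need $\Omega(\log\log n)$ bits [5].

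**Holes and geometry.** These lower bounds do not apply to particles that can observe the geometry of their shape. Chalopin, Das and Kokkou [8] asked whether the special properties of programmable matter allow self-stabilisation with constant memory. They showed that they do on shapes without holes. They also observed that the bound of [13] applies to certain rings if particles disagree on both directions and handedness. A common compass defeats that argument, and they later used one to handle holes by making the particles move [9]. To our knowledge, the case of stationary particles with a compass has remained open, with or without silence.

### 1.1 Main results

The closest earlier results are the following.

- Without holes, there is a silent, deterministic, stationary algorithm with constant memory. It needs no compass, but assumes a strong form of fairness, called Gouda fairness [8].
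- With holes, there is a silent algorithm for moving particles that agree on all directions [9].
- With random bits, a stationary algorithm with $O(\log^* n)$ memory is outlined in [11]. Randomised protocols for general networks, with constant memory per edge, are given in [17].
- A unique leader can be certified locally with constant-size labels in meshed graphs [7].

We settle both versions of the remaining case.

**Theorem 1.1.** *Silent self-stabilising leader election by stationary particles needs $\Omega(\log n)$ bits per particle, on rings of even size $n$. This holds even if the particles have a compass, know $n$, use random bits and see up to any fixed distance. With a compass and knowledge of $n$, $O(\log n)$ bits suffice on all shapes.*

**Theorem 1.2.** *There is a deterministic self-stabilising algorithm with constant memory that elects a leader on every shape of stationary particles with a compass.*

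**Theorem 1.3.** *If the particles only share a chirality, there is such an algorithm for all shapes whose outer boundary has no nontrivial rotational symmetry.*

Theorem 1.3 needs some assumption of asymmetry. If a rotation preserves the shape and fixes no particle, then a synchronous execution can remain symmetric forever [1]. Our algorithms assume that each particle is activated infinitely often. We do not study the stabilisation time in Theorems 1.2 and 1.3.

| Shapes | Movement | Silent | Bits per particle | Reference |
|---|---|---|---|---|
| without holes | no | yes | $O(1)$ | [8] |
| all | yes | yes | $O(1)$ | [9] |
| all | no | yes | $\Theta(\log n)$ | Theorem 1.1 |
| all | no | no | $O(1)$ | Theorem 1.2 |

### 1.2 Key ideas

Both halves of the paper rest on the fact that a simple closed curve makes exactly one full turn.

**Unwinding a cover.** Local rules cannot distinguish a network from its covers [1], and a narrow structure can be pumped between two places that look alike [13]. Becker and Meunier [4] combine these two techniques, on a two-sheeted cover of the grid, to prove impossibility results in tile assembly.

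Here, a multiple cover of a ring has several leaders, but it makes several turns and so is not a shape. Nor does a fixed number of sheets suffice: by counting turns, constant-size labels can force the number of leaders to be $\pm1$ modulo any fixed integer. We therefore start from a ring containing a long spiral, take many sheets, and pump the spiral to cancel the surplus turns. We then pump the straight parts until the curve closes, avoids itself and has its original length. Traps for automata in mazes [6] exploit a similar inability to measure turning.

**Tokens that cannot all disappear.** In Herman's protocol [16], one bit per node encodes a set of tokens, and the odd length of the cycle forces an odd number of them. We obtain the same parity from the turning of a boundary, whatever its length. Sums of angles along boundaries were used in [11, 3] for initialised election. We also use them as heights, which replace Herman's random choices: a token advances when it is at least as high as both neighbouring tokens. As in the cycle lemma [14], some position is then impassable, and this forces convergence.

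## 2 Definitions and preliminaries

### 2.1 Particles

We identify the triangular grid with $\mathbb Z^2$. Its six directions, in counterclockwise order and indexed modulo 6, are
$$e_0=(1,0),\quad e_1=(0,1),\quad e_2=(-1,1),\quad e_{d+3}=-e_d .$$
A *shape* is a finite, nonempty, connected set $S$ of nodes, each holding one particle. A *hole* is a finite component of its complement. Particles are anonymous and never move.

Each particle numbers the six directions, and knows the number that each neighbour gives to their common edge. The particles share a *chirality* if all these numberings are counterclockwise. They have a *compass* if, in addition, all the numberings coincide. We assume a compass except in Section 4.5.

A *configuration* gives a state to each particle. An activated particle sees which adjacent nodes are occupied, reads their states, and updates its own. At each step, a scheduler activates any nonempty set of particles, which all read the configuration as it was before the step. An execution is *fair* if every particle is activated infinitely often.

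### 2.2 Self-stabilising election

Some states are designated as leader states. A configuration is *legitimate* if it has exactly one leader, and that particle remains the only leader under every schedule. An algorithm is *self-stabilising* if every fair execution, from every configuration, reaches a legitimate one. It is *silent* if every fair execution also reaches a configuration in which no state can change. For randomised algorithms, these events must have probability one.

The lower bound allows stronger particles. The *$r$-view* of a particle $p$ is the labelled set $S\cap(p+[-r,r]^2)$, translated by $-p$. The possible transitions of $p$, and whether it is a leader, may depend on its whole $r$-view.

## 3 Silent particles cannot elect a leader with constant memory

This section proves Theorem 1.1. Section 3.1 shows how to draw a polygon with prescribed turns and congruences on its side lengths. Section 3.2 uses this to duplicate the leader, and Section 3.3 derives the memory bounds.

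Throughout the section, we draw $\mathbb Z^2$ with orthogonal axes, and build shapes using only the four directions east, north, west and south. A *ring* is the set of lattice points of a simple axis-parallel polygon with integer vertices. Its number of particles is the perimeter of the polygon. A ring is *$r$-sparse* if non-consecutive sides are at $L_\infty$ distance greater than $r$.

### 3.1 Drawing a ring with prescribed turns

An *itinerary* is a cyclic sequence $d_1,\dots,d_k$ of these four directions, in which consecutive terms are perpendicular. Its *winding* is the number of left turns minus the number of right turns, divided by four. A polygon *follows* the itinerary if its $j$-th side has direction $d_j$.

The first lemma is classical (see [18]). We prove it for completeness.

**Lemma 3.1.** *Every itinerary of length $k$ and winding 1 is followed by a simple polygon with vertices in $\{1,\dots,k\}^2$.*

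*Proof.* If there is no right turn, then $k=4$ and we take a square. Otherwise two consecutive turns are opposite, so $d_{j-1}=d_{j+1}$ for some $j$. Replace $d_{j-1},d_j,d_{j+1}$ by the single term $d_{j-1}$. The winding is unchanged, and we draw the shorter itinerary by induction.

Cut the merged side at its midpoint, translate its second half by a small $\varepsilon$ in direction $d_j$, and join the two halves. The next side is parallel to $d_j$, so only its length changes. For small $\varepsilon$ the polygon remains simple.

Finally, replace each vertex coordinate by its rank among the coordinates used on the same axis. This preserves directions and simplicity. ∎

**Lemma 3.2.** *Consider an itinerary $d_1,\dots,d_k$ of winding 1, positive integers $r$ and $P\le M$, and integers $a_j,\mu_j$ for $1\le j\le k$. Assume that:*

1. *each $\mu_j$ is a positive multiple of $P$, and $\mu_j\le M$;*
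2. *in each of the four directions, some side has $\mu_j=P$;*
3. *for some integers $X$ and $Y$, the sum of the $a_j$ in a given direction is congruent modulo $P$ to $X$ for east and west, and to $Y$ for north and south;*
4. *the number $n=2X+2Y$ is at least $8k^3(M+r)$.*

*Then some $r$-sparse ring of exactly $n$ particles follows the itinerary, with side lengths*
$$\ell_j\equiv a_j \pmod{\mu_j},\qquad \ell_j\ge n/(2k^2).$$

*Proof.* The polygon of Lemma 3.1 has perimeter at most $k^2$. Scale it to have perimeter $n$, by a real factor
$$\lambda\ge n/k^2\ge 8k(M+r).$$
Its side lengths $\lambda_j$ are now at least $\lambda$, and its non-consecutive sides are at distance at least $\lambda$. Let $X^*$ and $Y^*$ be the total lengths of its eastward and northward sides, so that $X^*+Y^*=n/2$.

Choose an integer $X'\equiv X\pmod P$ with $|X'-X^*|\le P$, and put $Y'=n/2-X'$. Then $Y'\equiv Y\pmod P$ and $|Y'-Y^*|\le P$.

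Reserve one side with $\mu_j=P$ in each direction. For every other side, choose $\ell_j\equiv a_j\pmod{\mu_j}$ within $M$ of $\lambda_j$. Choose the lengths of the reserved sides so that the total length is $X'$ in each horizontal direction and $Y'$ in each vertical one. By conditions 1 and 3, the reserved sides satisfy their congruences too. Moreover,
$$\sum_j|\ell_j-\lambda_j|\le 2(k-4)M+4P\le 2kM .$$
In particular, $\ell_j\ge\lambda/2\ge n/(2k^2)$.

The new polygon is closed and has perimeter $n$. If both polygons start at the origin, their corresponding vertices are within distance $2kM$, and hence so are corresponding points of their sides. Non-consecutive sides therefore remain at distance at least $\lambda-4kM\ge\lambda/2>r$. ∎

### 3.2 Unwinding a cover of the ring into the plane

**Lemma 3.3 (Unwinding Lemma).** *Let $q\ge2$, $r\ge1$ and $s=(4q)^{4r+1}$. For every even $n\ge s^{24}$, there is a ring $S$ of $n$ particles with the following property. For every labelling of $S$ with at most $q$ labels and every $p\in S$, there is a labelled ring $S'$ of $n$ particles such that:*

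- *every $r$-view in $S'$ occurs in $S$;*
- *the $r$-view of $p$ occurs at least twice in $S'$.*

*Proof.* Take the itinerary made of $s$ right turns followed by $s+4$ left turns. Apply Lemma 3.2 to it, with $P=M=1$, $X=n/2$ and $Y=0$. This gives an $r$-sparse ring $S$ of $n$ particles, whose sides all have length greater than $s$. Fix a labelling and a particle $p$.

**Windows.** List the particles as $p_0,\dots,p_{n-1}$ along the ring, with indices modulo $n$. The *letter* of $p_i$ consists of its label and the direction from $p_i$ to $p_{i+1}$. Its *window* is the sequence of letters of $p_{i-2r},\dots,p_{i+2r}$. There are at most $s$ distinct windows.

In any $r$-sparse ring, two particles at $L_\infty$ distance at most $r$ lie on the same side or on consecutive sides. They are thus at most $2r$ steps apart along the ring. Hence the window of a particle determines its $r$-view.

Let $G$ be the directed graph on the windows of $S$, with an arc from the window of each $p_i$ to that of $p_{i+1}$. The *direction* of an arc is the direction in the central letter of its tail. A walk is *straight* if all its arcs have the same direction. The ring $S$ gives a closed walk $W$ in $G$. Let $X$ and $Y$ be its numbers of eastward and northward arcs. It has equally many westward and southward arcs, respectively, so $n=2X+2Y$.

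The central letters along any closed walk in $G$ spell a cyclic word. Since consecutive windows overlap in $4r$ letters, the window at each position of this word is the vertex visited there. It therefore suffices to find a closed walk of length $n$ that visits the window of $p$ twice, and whose directions trace an $r$-sparse ring.

**Anchors.** Side $j$ of $W$ repeats a vertex within its first $s$ steps. So it contains a straight closed walk $\gamma_j$, of length $\pi_j$ with $1\le\pi_j\le s$. Call the position where $\gamma_j$ starts the *anchor* of side $j$, and let $v_j$ be its window. Choose one side in each of the four directions, and let $P\le s^4$ be the product of their values $\pi_j$.

**Shortening.** Cut $W$ at its corners, at its anchors and at the position of $p$. Each side is divided into at most three straight walks. A straight walk of length at least $sP$ visits some vertex at two positions that are congruent modulo $P$, and we can delete the part between them. Repeat this in each piece until its length is less than $sP$.

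Call the resulting closed walk $W_0$. It still visits all the anchors and the window of $p$. Its sides have length at most $3sP$, and each length is unchanged modulo $P$.

**A loop of negative winding.** The $s$ right turns involve $s+1$ consecutive sides. Two of these, say $i<j$, have $v_i=v_j$. They then have the same direction, so $j-i=4t$ with $1\le t\le s/4$. Let $C$ be the part of $W_0$ from anchor $i$ to anchor $j$. It is a closed walk with $4t$ right turns and no left turn.

**The cover.** Start $W_0$ at anchor $i$, and form the closed walk
$$W_1=W_0^{\,tP+1}\,C^{\,P}.$$
At each junction between factors, two parts of sides with direction $d_i$ merge into one side, with anchor window $v_i$. The walk $W_1$ has the following properties.

- Its itinerary has winding $(tP+1)-tP=1$.
- It visits the window of $p$ in each of the $tP+1\ge2$ copies of $W_0$.
- In each direction, its number of arcs is congruent modulo $P$ to that of $W$.
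- It has $k=(tP+1)(2s+4)+4tP\le s^6$ sides.
- Each side has length at most $3s^5$, and contains an anchor at which the corresponding walk $\gamma$ can be inserted.

**Back to the plane.** For each side of $W_1$, let $a$ be its length, let $\pi$ be the length of its walk $\gamma$, and put $\mu=\operatorname{lcm}(P,\pi)$. Take $M=s^5$. Conditions 1 and 3 of Lemma 3.2 hold. Condition 2 holds by the choice of $P$. Condition 4 holds because
$$8k^3(M+r)\le16s^{23}\le n .$$

We obtain an $r$-sparse ring $S'$ of $n$ particles that follows the itinerary of $W_1$. Each of its sides has length
$$\ell\ge s^{12}/2\ge a,\qquad \ell\equiv a\pmod\pi .$$
Insert $(\ell-a)/\pi$ copies of $\gamma$ at the anchor of that side. The resulting closed walk traces $S'$ and provides the required labelling. ∎

### 3.3 Proof of Theorem 1.1

**Lower bound.** Suppose that a silent algorithm with at most $q\ge2$ states and view radius $r$ works on all rings of even size $n$, where $n\ge(4q)^{24(4r+1)}$. Run it on the ring $S$ of Lemma 3.3, until no state can change and there is a leader $p$. Apply the lemma with the states as labels.

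Every particle of $S'$ has a view that allows no change of state, and at least two are leaders. Started from this configuration, the algorithm never recovers. This contradiction gives
$$\log_2 q>\frac{\log_2 n}{24(4r+1)}-2 .$$
The argument uses only a configuration in which nothing can change, so it does not depend on the scheduler or on random bits.

**Upper bound.** We use the standard bounded-distance method (see [2]), with relative positions in place of identifiers. Each particle $p$ stores a pair $(v_p,d_p)$, with $v_p\in\mathbb Z^2$ and $\|v_p\|_\infty\le d_p\le n$. It is a leader when $d_p=0$. When activated, it adopts the best pair among $(0,0)$ and the pairs
$$(v_u+u-p,\ d_u+1),\qquad u\text{ a neighbour of }p\text{ with }d_u<n .$$
Here a lexicographically larger vector is better, and ties are broken in favour of smaller $d$.

Call a pair $(v,d)$ *true* at $p$ if $p+v$ is a particle within distance $d$ of $p$ in the shape. A false pair can only be obtained from a neighbour's false pair, with smaller $d$. Divide the execution into rounds, in each of which every particle is activated. After $i$ rounds, all false pairs have $d\ge i$. So none remains after $n+1$ rounds.

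Let $z$ be the lexicographically largest particle. The best true pair at $p$ is $(z-p,\operatorname{dist}(p,z))$. By induction on this distance, $p$ eventually adopts that pair and keeps it. The algorithm then falls silent, with $z$ as its only leader. ∎

## 4 Particles that keep communicating can elect a leader

We now prove Theorem 1.2, in the following form.

**Theorem 1.2.** *There is a deterministic algorithm with a finite set of states such that, on every shape with a compass, every fair execution reaches a legitimate configuration. The leader lies on the outer boundary.*

Sections 4.1 and 4.2 describe the algorithm. Section 4.3 shows that its tokens stop moving, and Section 4.4 that a single token then remains on each boundary.

### 4.1 Boundaries, heights and tokens

Draw the grid with equilateral triangles, and each particle as its hexagonal cell. Three cells meet at each corner, so the boundary of the occupied region is a disjoint union of simple polygons. Orient them with the shape on their left. As the shape is connected, exactly one of them, the *outer* boundary, runs counterclockwise.

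Each boundary edge is a pair $(p,d)$ with $p\in S$ and $p+e_d\notin S$. We call it an *agent*. Its successor on the boundary is

- $(p,d+1)$ if $p+e_{d+1}\notin S$, which is a left turn;
- $(p+e_{d+1},d-1)$ otherwise, which is a right turn.

Particle $p$ simulates its at most six agents, and activates them all whenever it is activated. Consecutive agents belong to equal or adjacent particles, so they can read each other's variables. The algorithm runs independently on each boundary.

Fix one boundary, and index its agents by the integers modulo its length $L$. Define the *charge* $c_i$ of the step from agent $i-1$ to agent $i$ to be $+1$ if $d$ changes from 5 to 0, $-1$ if it changes from 0 to 5, and $0$ otherwise. Both agents know $c_i$ from the local geometry.

The normal of a simple polygon makes one full turn. Hence $w=\sum_{i=1}^{L}c_i$ equals $+1$ on the outer boundary and $-1$ on the others. Define the *height* $h:\mathbb Z\to\mathbb Z$ by $h(0)=0$ and $h(i)-h(i-1)=c_i$. Then
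$$h(i+L)=h(i)+w .$$
Heights are not stored by the particles.

Each agent stores a bit $b_i$. It *holds a token* if $b_{i-1}+b_i+c_i$ is odd. Summing around the boundary gives the following.

**Lemma 4.1.** *In every configuration, every boundary carries an odd number of tokens.*

A token holder *moves* by flipping its bit. This sends its token to the next agent, and two tokens that meet cancel. We want a token to move when it is at least as high as the previous token and the next one. The agents therefore need the signs of height differences, which may be unbounded.

### 4.2 The algorithm

Height differences travel in unary, one symbol at a time, over the alphabet $\{\,[\,,\,]\,,+,-\}$. The *frame* $\langle x\rangle$ of an integer $x$ consists of $|x|$ copies of its sign, between brackets. For example, $\langle 2\rangle=[++]$ and $\langle0\rangle=[\,]$.

There are two channels. On the *forward* channel, agent $i$ sends to $i+1$ and has increment $c=h(i+1)-h(i)$. On the *backward* channel, it sends to $i-1$ and has increment $c=h(i-1)-h(i)$. Token holders create and absorb frames. The other agents add their increment to the frames that pass.

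Each link of a channel holds one symbol. The sender stores the symbol and one bit, the receiver stores another bit, and the link is *full* when the bits differ. The sender writes and flips its bit only when the link is empty. The receiver takes the symbol and flips its bit only when the link is full. Thus a link never loses or duplicates a symbol, even under simultaneous activations.

For each channel, an agent also stores a queue $Q$ of at most three symbols, a symbol $\mathit{last}$, a Boolean $\mathit{open}$, and a *verdict* in $\{-,0,+\}$. An activated agent first determines whether it holds a token. It then runs steps 1 to 3 on each channel, and finally step 4.

1. **If it holds a token**, it sets $\mathit{open}$ to false.
   - If the incoming link is full, it takes the symbol $x$. If $x$ is a closing bracket, the verdict becomes $\mathit{last}$ when $\mathit{last}\in\{+,-\}$, and $0$ otherwise.
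   - If $Q$ is empty, it sets $Q:=\langle c\rangle$.
2. **If it holds no token**, it sets the verdict to $-$. If $Q$ is empty and the incoming link is full, it takes the symbol $x$ and applies the first case that fits:
   - if $x$ is an opening bracket, set $\mathit{open}$ to true and $Q:=x$;
   - if $\mathit{open}$ is false, discard $x$;
   - if $\mathit{last}$ is not an opening bracket, or if $c=0$, set $Q:=x$;
   - if $x$ is the sign opposite to $c$, discard $x$;
   - otherwise, set $Q$ to the sign of $c$ followed by $x$.
3. If it took a symbol $x$, it sets $\mathit{last}:=x$. If $Q$ is nonempty and the outgoing link is empty, it transfers the first symbol of $Q$ to that link.
4. If it holds a token and neither verdict is $-$, it moves and resets both verdicts to $-$.

An agent is *elected* if its forward verdict is $+$ and its backward verdict is $-$. A particle is a leader if it simulates an elected agent. The number of states does not depend on the shape.

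Step 2 turns a complete frame $\langle y\rangle$ into $\langle y+c\rangle$, whatever the earlier values of $\mathit{last}$ and $\mathit{open}$. Indeed, when $c\ne0$, it either cancels the first sign of the frame or inserts one more.

### 4.3 The tokens stop moving

Fix a fair execution, from an arbitrary configuration. A closing bracket is *fresh* if it is created in step 1 during the execution. The others were in the initial queues and links. There are finitely many of those, and closing brackets are never duplicated.

A moving token can interrupt a frame. The next lemma shows that an interrupted frame never produces a verdict.

**Lemma 4.2.** *A fresh closing bracket sent to agent $i$ on the forward channel ends a block of consecutively sent symbols equal to $\langle h(i)-h(j)\rangle$, for some integer $j<i$. The same holds on the backward channel, with $j>i$.*

*Proof.* We treat the forward channel, by induction on the number of links that the bracket has crossed. A queue is refilled only when it is empty. So a frame created by agent $i-1$ is sent without interruption, and the claim holds on its first link with $j=i-1$.

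Suppose that agent $i$ receives the block $\langle h(i)-h(j)\rangle$ and forwards its closing bracket. At that moment $\mathit{open}$ is true. This flag is set only by taking an opening bracket in step 2, and is cleared by every activation in step 1. So the agent held no token at any of its activations, from the one in which it took the opening bracket of the block.

It has therefore applied step 2 to the whole block, and queued nothing else in between. It sends $\langle h(i)-h(j)+c\rangle=\langle h(i+1)-h(j)\rangle$, as required. ∎

**Lemma 4.3.** *Only finitely many moves occur.*

*Proof.* We first find one agent that moves finitely often.

- If $w=1$, then $h(j)\to+\infty$ as $j\to+\infty$. Let $i$ be the largest minimiser of $h$ on the nonnegative integers. Then $h(i)<h(j)$ for all $j>i$.
- If $w=-1$, then $h(j)\to+\infty$ as $j\to-\infty$. Let $i$ be the smallest minimiser of $h$ on the nonpositive integers. Then $h(i)<h(j)$ for all $j<i$.

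In either case, Lemma 4.2 gives a channel on which every fresh closing bracket absorbed by $i$ yields the verdict $-$. A move requires a different verdict on that channel, and resets it to $-$. So between any two of its moves, agent $i$ absorbs a closing bracket that is not fresh. This can happen only finitely often.

Next, suppose that some agent $k-1$ has stopped moving. Its bit is then constant, so a move of agent $k$ leaves $k$ without a token for good. Hence $k$ also moves finitely often. The lemma follows by going once around the boundary, starting from $i$. ∎

### 4.4 A single token remains

After the last move, the set of token holders is fixed. Let $m\ge1$ be its size. List the integers that represent token holders as
$$\dots<t_{-1}<t_0<t_1<\cdots,$$
so that $t_{a+m}=t_a+L$. Put $\delta_a=h(t_{a+1})-h(t_a)$. This sequence has period $m$, and
$$\delta_1+\dots+\delta_m=w=\pm1. \tag{1}$$

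**Lemma 4.4.** *The execution reaches a configuration in which each agent $t_a$ has forward verdict $\operatorname{sign}(\delta_{a-1})$ and backward verdict $\operatorname{sign}(-\delta_a)$, and all other verdicts are $-$. From there on, under any schedule, the verdicts do not change before a move occurs.*

*Proof.* Consider the forward channel from $j=t_{a-1}$ to $i=t_a$. When $m=1$, these are the same agent. This causes no difficulty, since step 1 absorbs and creates symbols independently.

We claim that every symbol sent to an agent $k$, with $j<k\le i$, is eventually taken. For $k=i$, this happens at its next activation. Suppose that the claim holds for $k+1$. The queue of $k$ is refilled only when $k$ takes a symbol, and otherwise it eventually empties, by fairness. Agent $k$ then takes any waiting symbol. This proves the claim by downward induction.

Consequently $j$ keeps creating frames, and each frame created after the last move reaches $i$ as $\langle h(i)-h(j)\rangle$. Symbols never overtake each other. So once the first of these frames has been absorbed, the channel between $j$ and $i$ contains only parts of later ones. From then on, every update gives $i$ the verdict $\operatorname{sign}(\delta_{a-1})$, under any schedule, until a move occurs.

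The backward channel is symmetric. The remaining agents set their verdicts to $-$ at their next activation. ∎

*Proof of Theorem 1.2.* Consider the configuration given by Lemma 4.4. If $\delta_{a-1}\ge0$ and $\delta_a\le0$, then agent $t_a$ would move at its next activation. As there are no more moves,
$$\delta_{a-1}\ge0\ \Longrightarrow\ \delta_a>0\qquad\text{for all }a.$$
By periodicity, the integers $\delta_a$ are either all positive or all negative. Equation (1) then forces $m=1$ and $\delta_a=w$.

On the outer boundary, the only token holder has verdicts $(+,-)$, and is elected. On any other boundary, it has verdicts $(-,+)$, and is not elected. All other agents have verdicts $(-,-)$.

Once every boundary has reached this situation, exactly one agent is elected. Every agent has at least one verdict $-$, and verdicts cannot change before a move. Hence no schedule can produce a first move, and the configuration is legitimate. ∎

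### 4.5 Doing without the compass

**Theorem 1.3.** *With a common chirality only, deterministic self-stabilising election with constant memory is possible on all shapes whose outer boundary has no nontrivial rotational symmetry.*

*Proof.* Agents, successors and turns are defined by the chirality alone. A particle can also convert a neighbour's numbering of the directions into its own, since it knows both numbers of their common edge. The particles can therefore run six copies of the algorithm, one for each choice $e$ of direction 0. Copy $e$ stabilises with a unique elected agent $x_e$, which lies on the outer boundary.

For an agent $x$ on that boundary, let $u(x)$ be the word of turns met in one lap starting from $x$. Suppose that $u(x)=u(y)$ with $x\ne y$. The orientation-preserving isometry that maps the oriented edge $x$ to $y$ then preserves the boundary, so it is a nontrivial rotation. This is excluded by hypothesis. It therefore suffices to select the agent $x_e$ whose word is lexicographically least, with $\mathsf{left}<\mathsf{right}$.

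We first describe a channel that supplies $x_e$ with the word $u(x_f)$. It uses two tracks of links.

- On the first track, $x_f$ emits $[\,]$ forever. Every agent, including $x_f$, inserts the turn towards its successor just before each closing bracket that it sends.
- When the symbols return to $x_f$, they pass to the second track. There they are forwarded unchanged until they next arrive at $x_e$.

Once the six copies have stabilised, this channel is a fixed line of bounded queues, in which no symbol is discarded. Whenever $x_e$ waits for a symbol, it eventually receives one. After finitely many symbols, the stream it receives is $[u(x_f)][u(x_f)]\cdots$.

For each pair $(e,f)$, give $x_e$ two such channels of its own, carrying $u(x_e)$ and $u(x_f)$. It repeats the following finite-state procedure on them.

1. Discard symbols from each stream, up to and including the next opening bracket.
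2. Read one symbol from each stream, until the two symbols are not the same turn.
3. Record in one bit whether this last pair is $(\mathsf{right},\mathsf{left})$.

From any state, the current iteration terminates, and each full iteration consumes symbols from both streams. So eventually, and from then on under any schedule, the bit says whether $u(x_e)>u(x_f)$.

Declare a particle to be a leader if it simulates an agent $x_e$ whose six bits are all false. Exactly one agent eventually satisfies this condition, possibly for several values of $e$, and it does so permanently. There is a constant number of copies and channels, so the memory is constant. ∎
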